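# A short proof of spectral gap rigidity in negative effective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mai proved that a complete weighted manifold of finite measure with $\mathrm{Ric}_N\ge K>0$, $N<-1$, and first nonzero eigenvalue $KN/(N-1)$ is a warped product over the line with warping function $\cosh$. We give a short, self-contained proof that treats all dimensions at once. It uses no geodesics, Jacobi fields, comparison theorems or classification of solutions of Obata-type equations. Finiteness of the measure becomes a conclusion. In a separate section we show that the theorem also holds when the spectral gap is defined as an infimum that is not assumed to be attained.

## 1. The theorem and earlier work

Let $(M,g)$ be a complete connected Riemannian manifold without boundary, of dimension $n\ge1$. Let $m=e^{-\psi}\mathrm{vol}_g$ with $\psi\in C^\infty(M)$. For $N<0$ put

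$$
L=\Delta-\langle\nabla\psi,\nabla\,\cdot\,\rangle,\qquad
\mathrm{Ric}_N=\mathrm{Ric}+\nabla^2\psi+\frac{d\psi\otimes d\psi}{n-N}.
$$

Integrals are taken over $M$ with respect to $m$, and $\|\cdot\|$ is the $L^2(m)$ norm. Tensors carry the Hilbert–Schmidt norm. We call $\lambda$ an *eigenvalue* of $-L$ if $-Lu=\lambda u$ for some nonzero $u\in C^\infty(M)\cap L^2(m)$.

**Theorem 1.** *Let $K>0$, $N<-1$ and $\kappa=\sqrt{K/(1-N)}$. Suppose that $\mathrm{Ric}_N\ge Kg$ and that $KN/(N-1)$ is an eigenvalue of $-L$. Then $m(M)<\infty$, and there is a diffeomorphism $M\cong\mathbb R\times\Sigma$ under which*

$$
g=dt^2+\cosh^2(\kappa t)\,g_\Sigma,\qquad m=\cosh^{N-1}(\kappa t)\,dt\,m_\Sigma .
$$

*Here $(\Sigma,g_\Sigma,m_\Sigma)$ is a complete connected weighted manifold of dimension $n-1$. Moreover:*

1. *If $n\ge2$, then $\mathrm{Ric}^\Sigma_{N-1}\ge \dfrac{K(2-N)}{1-N}\,g_\Sigma$.*
2. *If $n=1$, then $\Sigma$ is a point. Thus $M$ is the real line, and $m$ is a constant multiple of $\cosh^{N-1}(\kappa t)\,dt$.*

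This is the main theorem of Mai [8, Theorem 4.5], where $m(M)<\infty$ is an additional hypothesis. It describes the equality case of the bound $\lambda_1\ge KN/(N-1)$ of Kolesnikov–Milman [7] and Ohta [10]. The analogue for $N=\infty$ is due to Cheng and Zhou [2].

### Known proofs

The only complete proof that I know in the literature is Mai's. After scaling to $\kappa=1$, it runs as follows.

- The dimensional Bochner inequality is integrated. Equality is traced back through its proof to obtain $\nabla^2u=ug$ and an equation for $\langle\nabla\psi,\nabla u\rangle$.
- An analysis along geodesics shows that $\{u=0\}$ is totally geodesic, that $|\nabla u|$ is constant on it, and that its normal geodesics minimize. This identifies the distance function from $\{u=0\}$.
- The weight is integrated along these geodesics, which gives a bound on the unweighted Ricci curvature in their direction.
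- A Laplacian comparison theorem and its equality case, which rests on Jacobi fields, are applied on each side of $\{u=0\}$.
- The curvature of $\Sigma$ is obtained from the warped product formulas, and $n=1$ is treated separately.

One can shorten the middle of this argument by quoting the classification of complete manifolds that carry a solution of $\nabla^2u=ug$, due to Tashiro [11] and Kanai [5]. Wu and Ye [12, Theorem 3.5] prove such a result using gradient flows. This moves the work into the classification, which has to deal with critical points and with the range of the flow. One must then still decide which of the profiles $\cosh t$, $e^t$, $\sinh t$ the function $u$ has.

### What is new

The proof below is organized around the function $P=|\nabla u|^2-u^2$. It simplifies both routes in three ways.

1. **One inequality replaces the equality analysis.** For $A=\nabla^2u-ug$ we have $\frac12LP\ge c|A|^2$ with $c>0$, and $\nabla P=2A\nabla u$. Since the same tensor occurs in both formulas, one application of Cauchy–Schwarz gives $A=0$. We never need the identity $\int L|\nabla u|^2=0$ used in [8], which requires justification on a noncompact manifold.
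2. **One integral replaces the study of the zero set, or the classification.** The constant $P$ satisfies $\int P=(-N-1)\|u\|^2$, so the hypothesis $N<-1$ says exactly that $P>0$. After normalization, $\operatorname{arsinh}u$ is therefore a smooth function with unit gradient on all of $M$. The splitting map and its inverse can then be written down.
3. **The measure is read directly from the eigenvalue equation.** There is no need to solve for $\psi$ or to compute the warped volume element.

The individual tools are classical. In positive dimension, the function $|\nabla u|^2+u^2$ is a standard device, used for example by Ketterer [6]. Fathi, Gentil and Serres [3] use its approximate subharmonicity to estimate the distribution of an eigenfunction. They also obtain an analogous estimate for $N<-1$, under an extra integrability assumption. The cutoff method goes back to Gaffney [4], and integrating a Hessian equation along a flow is standard [11, 12]. Step 4 below is Mai's computation, with the sectional curvature taken from the Hessian equation.

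Section 2 contains the whole proof. Beyond elementary Riemannian calculus, it uses only the Gauss equation for a totally geodesic hypersurface and Bochner's formula

$$
\tfrac12L|\nabla u|^2=|\nabla^2u|^2+\langle\nabla Lu,\nabla u\rangle+(\mathrm{Ric}+\nabla^2\psi)(\nabla u,\nabla u). \tag{B}
$$

## 2. Proof of Theorem 1

Replace $g$ by $\kappa^2g$ and keep $\psi$. This leaves the tensor $\mathrm{Ric}_N$ unchanged and divides $L$ by $\kappa^2$. So we may assume that $\kappa=1$, that is,

$$
\mathrm{Ric}_N\ge(1-N)g,\qquad Lu=Nu,\qquad 0\ne u\in L^2(m).
$$

Fix $o\in M$ and put $\chi=\max\{0,\,1-d(o,\cdot)/R\}$. By completeness, $\chi$ has compact support. Also $|\nabla\chi|\le1/R$, and $\chi\uparrow1$ as $R\to\infty$. Testing $Lu=Nu$ against $\chi^2u$ gives $\|\nabla(\chi u)\|^2=-N\|\chi u\|^2+\|u\nabla\chi\|^2$. Since $\|u\nabla\chi\|\to0$, monotone convergence gives the usual identity

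$$
\|\nabla u\|^2=-N\|u\|^2. \tag{1}
$$

**Step 1: $\nabla^2u=ug$.** Put

$$
A=\nabla^2u-ug,\qquad P=|\nabla u|^2-u^2,\qquad k=n-N,\qquad c=1-\frac nk>0 .
$$

Then $\nabla P=2A\nabla u$, and $\langle\nabla\psi,\nabla u\rangle=\Delta u-Nu=\operatorname{tr}A+ku$. Subtract $\frac12L(u^2)=|\nabla u|^2+Nu^2$ from (B) and use the curvature bound. The terms in $|\nabla u|^2$ cancel, leaving

$$
\begin{aligned}
\tfrac12LP&\ge|A+ug|^2-\frac{(\operatorname{tr}A+ku)^2}{k}-Nu^2\\
&=|A|^2-\frac{(\operatorname{tr}A)^2}{k}\ \ge\ c|A|^2 .
\end{aligned}\tag{2}
$$

The last inequality is $(\operatorname{tr}A)^2\le n|A|^2$. Multiply (2) by $\chi^2$ and integrate by parts:

$$
c\|\chi A\|^2\le-2\int\chi\,A(\nabla u,\nabla\chi)\le\frac2R\,\|\chi A\|\,\|\nabla u\| .
$$

Thus $\|\chi A\|\le 2\|\nabla u\|/(cR)$, and letting $R\to\infty$ gives $A=0$.

**Step 2: $|\nabla u|^2=1+u^2$.** Since $\nabla P=2A\nabla u=0$, the function $P$ is constant. By (1) and $N<-1$,

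$$
\int P=(-N-1)\|u\|^2\in(0,\infty). \tag{3}
$$

Hence $P>0$ and $m(M)<\infty$. Multiply $u$ by a constant so that $P=1$.

**Step 3: the splitting.** By Step 2, the smooth function $r=\operatorname{arsinh}u$ satisfies $|\nabla r|=1$. As $M$ is complete, the flow $\phi_t$ of $\nabla r$ exists for all $t\in\mathbb R$, and $r(\phi_t(p))=r(p)+t$. So $\Sigma=r^{-1}(0)$ is a nonempty smooth hypersurface, and

$$
\mathbb R\times\Sigma\to M,\qquad(t,x)\mapsto\phi_t(x),
$$

is a diffeomorphism, with inverse $p\mapsto\big(r(p),\phi_{-r(p)}(p)\big)$. Give $\Sigma$ the induced metric $g_\Sigma$ and the measure $m_\Sigma=e^{-\psi}\mathrm{vol}_{g_\Sigma}$. It is connected because $M$ is, and complete because it is closed in $M$.

In these coordinates $u=\sinh t$, and $\partial_t=\nabla r$ is a unit normal to the slices $\{t\}\times\Sigma$. Therefore

$$
g=dt^2+g_t,\qquad m=\rho(t,x)\,dt\,m_\Sigma,\qquad\text{with }\ g_0=g_\Sigma,\quad\rho(0,\cdot)=1 .
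$$

Now $\nabla u=\cosh t\,\partial_t$. The Hessian $\nabla^2u$ is half the Lie derivative of $g$ along this field, and $Lu$ is the divergence of this field with respect to $m$. So the equation $\nabla^2u=ug$, restricted to the slices, and the equation $Lu=Nu$ read

$$
\tfrac12\cosh t\;\partial_tg_t=\sinh t\;g_t,\qquad
\partial_t(\rho\cosh t)=N\rho\sinh t .
$$

Their solutions are $g_t=\cosh^2t\;g_\Sigma$ and $\rho=\cosh^{N-1}t$. If $n=1$, the connected manifold $\Sigma$ is a point and the proof is complete.

**Step 4: the curvature of $\Sigma$.** Let $n\ge2$. Step 1 says that $\nabla_X\nabla u=uX$ for every $X$. Since $u=0$ on $\Sigma$, the unit normal $\nu=\nabla u|_\Sigma$ is parallel along $\Sigma$. Thus $\Sigma$ is totally geodesic. Differentiating once more, the curvature tensor satisfies

$$
\mathrm{Rm}(X,Y)\nabla u=\nabla_X(uY)-\nabla_Y(uX)-u[X,Y]=(Xu)Y-(Yu)X .
$$

Hence $\mathrm{Rm}(v,\nu)\nu=-v$ for $v\in T\Sigma$, and the Gauss equation gives $\mathrm{Ric}^\Sigma=\mathrm{Ric}|_{T\Sigma}+g_\Sigma$.

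Because $\Sigma$ is totally geodesic, $\nabla^2\psi$ restricts to the Hessian of $\psi|_\Sigma$. Also $(n-1)-(N-1)=n-N$. Therefore

$$
\mathrm{Ric}^\Sigma_{N-1}=\mathrm{Ric}_N|_{T\Sigma}+g_\Sigma\ge(2-N)\,g_\Sigma .
$$

Undoing the scaling replaces $\cosh t$ by $\cosh(\kappa t)$, and $2-N$ by $\kappa^2(2-N)=K(2-N)/(1-N)$. ∎

**Remark.** The same argument gives Mai's corollary that, under $\mathrm{Ric}_N\ge Kg$, the number $KN/(N-1)$ is not an eigenvalue when $-1\le N<0$ and $m(M)<\infty$. Step 1 and the equality in (3) use only $N<0$. In this range they give $P\le0$, that is, $|\nabla u|\le|u|$. By Gronwall's inequality along paths, the nonzero function $u$ vanishes nowhere. But $N\int\chi u=-\int\langle\nabla\chi,\nabla u\rangle\to0$, so $\int u=0$, a contradiction.

## 3. A complement: the eigenfunction need not be assumed

This section is not needed for Theorem 1. Suppose that $m(M)<\infty$, and normalize so that $m(M)=1$. The spectral gap is the largest constant $\lambda_*$ such that

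$$
\lambda_*\Big(\int f^2-\Big(\int f\Big)^2\Big)\le\|\nabla f\|^2\qquad\text{for all }f\in H^1(M,m). \tag{4}
$$

The spectrum need not be discrete when $N<0$, so a priori $\lambda_*$ need not be an eigenvalue. The results in [8], [9] and [3, Theorem 5.1] on this gap assume an eigenfunction. The function $P$ removes this assumption in the equality case. I have not found the following statement in the literature.

**Proposition 2.** *Suppose that $m(M)=1$ and $\mathrm{Ric}_N\ge Kg$, with $K>0$ and $N<-1$. If $\lambda_*=KN/(N-1)$, then $\lambda_*$ is an eigenvalue. Hence the conclusions of Theorem 1 hold.*

*Proof.* Scale so that $K=1-N$, and thus $\lambda_*=-N>1$. On a complete weighted manifold, $L$ is essentially self-adjoint on $C_c^\infty(M)$ [1, §3.2]. The number $\lambda_*$ is the bottom of the spectrum of $-L$ on the orthogonal complement of the constants. So there are $u_j\in C_c^\infty(M)$ with

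$$
\|u_j\|=1,\qquad e_j:=Lu_j-Nu_j\to0\ \text{ in }L^2(m).
$$

Define $A_j$ and $P_j$ from $u_j$ as in Step 1. Then $\|\nabla u_j\|^2\to\lambda_*$ and $\int P_j\to\lambda_*-1$.

We now have $\langle\nabla\psi,\nabla u_j\rangle=\operatorname{tr}A_j-e_j+ku_j$, so the computation (2) becomes

$$
\tfrac12LP_j\ge|A_j|^2-\frac{(\operatorname{tr}A_j-e_j)^2}{k}+u_je_j+\langle\nabla u_j,\nabla e_j\rangle .
$$

All terms have compact support, and integration gives

$$
\|A_j\|^2\le\frac1k\big(\sqrt n\,\|A_j\|+\|e_j\|\big)^2+\|e_j\|\,\|Lu_j-u_j\| .
$$

Thus $\|A_j\|\le\sqrt{n/k}\,\|A_j\|+o(1)$. Since $n<k$, we get $\|A_j\|\to0$.

Suppose that $\lambda_*$ is not an eigenvalue. Every weak $L^2$ limit point of $(u_j)$ solves $Lu=Nu$ and is smooth by elliptic regularity, so it is zero. The sequences $u_j$, $\nabla u_j$ and $\nabla^2u_j=A_j+u_jg$ are bounded in $L^2$. By Rellich's theorem, $\nabla u_j\to0$ in $L^2(C,m)$ for every compact set $C$. The integral of $|\nabla u_j|$ outside $C$ is at most $m(M\setminus C)^{1/2}\|\nabla u_j\|$. It follows that $\int|\nabla u_j|\to0$.

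Fix $\varepsilon>0$ and put

$$
f_j=\sqrt{\max\{P_j,0\}+\varepsilon^2\big(1+|\nabla u_j|^2\big)} .
$$

This function is Lipschitz and is constant outside a compact set. Using $f_j\ge\varepsilon|\nabla u_j|$ and $\nabla P_j=2A_j\nabla u_j$, we find that almost everywhere

$$
|\nabla f_j|\le(\varepsilon^{-1}+\varepsilon)|A_j|+\varepsilon|u_j| .
$$

Also $f_j\le\varepsilon+(1+\varepsilon)|\nabla u_j|$. Hence $\limsup\|\nabla f_j\|\le\varepsilon$ and $\limsup\int f_j\le\varepsilon$. Since $P_j\le f_j^2$, inequality (4) yields

$$
\lambda_*-1\le\limsup_{j\to\infty}\int f_j^2\le\varepsilon^2+\frac{\varepsilon^2}{\lambda_*} .
$$

Letting $\varepsilon\to0$ contradicts $\lambda_*>1$. ∎
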